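# Evolving Wormholes Obeying All Energy Conditions in $f(R,T)=\alpha R^m+\beta T$ Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when $f(R,T)=\alpha R^m+\beta T$ gravity admits a nonsingular evolving wormhole whose matter obeys the null, weak, strong and dominant energy conditions everywhere and at all times. We take $\alpha>0$ and $m>1$, and consider FLRW-type wormholes with zero redshift function and $R>0$. A geodesically complete solution of this kind exists if and only if $\beta<-8\pi$ and $m\le2$. For $(1+\sqrt3)/2<m\le2$ every regular asymptotically flat shape function occurs, whereas for $1<m<(1+\sqrt3)/2$ only the constant one does. All complete solutions bounce, so none is emergent. For every $\beta>-8\pi$ and $1<m\le2$ we also construct a future-complete big-bang wormhole that obeys all four conditions, with positive effective gravitational coupling and conserved matter. All results are analytic.

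## I. Introduction

Morris and Thorne [1] showed that a static traversable wormhole in general relativity (GR) requires matter violating the null energy condition (NEC). Modified theories such as $f(R,T)$ gravity [2] have often been used to avoid this requirement. Rosa and Kull [3] found static wormholes in $f=R+\beta T$, with $\beta<-8\pi$, that satisfy all the standard energy conditions throughout spacetime. Recent work treats rotating wormholes [4] and classifies non-exotic wormholes in a teleparallel analogue of the theory [5]. In the opposite direction, Bronnikov, Skvortsova and Starobinsky [6] excluded static wormholes in ghost-free scalar-tensor and $f(R)$ gravity.

Time dependence gives more freedom. Kar and Sahdev [7] found evolving wormholes that obey the weak energy condition for a period of time, although Hochberg and Visser [8] proved that in GR the NEC fails at or near any throat where light rays flare out. Maeda, Harada and Carr [9] constructed a cosmological wormhole in GR that satisfies all the energy conditions and begins at a big bang. Evolving wormholes have also been studied in $f(R)$ gravity [10] and $f(R,T)$ gravity [11]. Solutions obeying the weak condition are known in hybrid metric-Palatini gravity [12] and in $f=R+\beta T^2$ [13]. Pérez, Romero and Perez Bergliaffa [14] showed that two GR wormholes survive a cosmological bounce, at the cost of violating the energy conditions.

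The closest work is that of Roy, Dutta, Ghosh and Chakraborty [15] on $f=\alpha R^m+\beta T$. For $m=2$, two shape functions and the values $\beta=-32$ and $\beta=50$, they inferred from plots over finite ranges of radius and time that all the energy conditions hold. They also proposed that the wormhole can be emergent in the sense of Ellis and Maartens [16], with a scale factor that tends to a positive constant in the infinite past.

Here we treat the problem on the whole spacetime and for general shape functions. We find the exact range of $(m,\beta)$ in which a geodesically complete wormhole can satisfy all four conditions. To our knowledge, neither this classification nor the solutions below have appeared before. One idea is taken from [9]: the cosmological part of the stress tensor can dominate the part due to the throat, and a background with $p=-\rho/3$ is well suited to this.

Section II fixes the theory, and Section III gives the geometry and its field equations. Section IV states and proves the results, ending with the emergent scenario. Section V discusses them.

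## II. Basics of $f(R,T)$ gravity

The action is [2]

$$
\mathcal S=\int d^4x\sqrt{-g}\left[\frac{f(R,T)}{16\pi}+\mathcal L_m\right],\qquad f=\alpha R^m+\beta T. \tag{1}
$$

We assume throughout that $\alpha>0$, $m>1$ and $R>0$. Then $f$ is real and smooth for every such $m$, with $F\equiv f_R=m\alpha R^{m-1}>0$ and $f_{RR}>0$.

The matter is an anisotropic fluid,

$$
T_{\mu\nu}=(\rho+p_t)u_\mu u_\nu+p_tg_{\mu\nu}+(p_r-p_t)\chi_\mu\chi_\nu, \tag{2}
$$

where $u^\mu$ and $\chi^\mu$ are orthogonal unit vectors, timelike and spacelike respectively. We take $\Theta_{\mu\nu}\equiv g^{\sigma\tau}\delta T_{\sigma\tau}/\delta g^{\mu\nu}=-2T_{\mu\nu}-\rho g_{\mu\nu}$, which gives the field equations (7)–(9) of [15]. With $\kappa=8\pi+\beta$ and $s=\rho+p_r+2p_t$, they read

$$
E_{\mu\nu}\equiv FR_{\mu\nu}-\tfrac12\alpha R^mg_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)F=\kappa T_{\mu\nu}+\tfrac12\beta s\,g_{\mu\nu}. \tag{3}
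$$

The tensor $E_{\mu\nu}$ is identically divergence-free. The effective gravitational coupling is $G_{\rm eff}=\kappa/(8\pi F)$.

## III. The wormhole geometry and its field equations

As in [15], the redshift function is zero:

$$
ds^2=-dt^2+a(t)^2h,\qquad h=a_0^2\left[\frac{dr^2}{1-b(r)/r}+r^2d\Omega^2\right]=dl^2+a_0^2r(l)^2d\Omega^2. \tag{4}
$$

Here $a(t)$ is smooth and positive, and the constant $a_0$ sets the size of the throat. A smooth shape function on $[r_0,\infty)$ is called *admissible* if:

- $b(r_0)=r_0$ and $db/dr<1$ at $r_0$;
- $b<r$ for $r>r_0$, and $b/r\to0$ as $r\to\infty$;
- the first three derivatives of $b/r$ are bounded.

Examples are $b=r_0$ and the two models of [15], $b=re^{r_0-r}$ and $b=r/(1+r-r_0)$.

A dot denotes $\partial_t$ and a prime denotes $\partial_l$. Since $r''=-(2a_0^2)^{-1}d(b/r)/dr$, the function $r(l)$ is smooth and even on $\mathbb R$. Thus $h$ is complete and has two ends. Its radial and tangential Ricci eigenvalues and its scalar curvature are

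$$
k_r=\frac{r\,db/dr-b}{a_0^2r^3},\qquad k_t=\frac{r\,db/dr+b}{2a_0^2r^3},\qquad K=k_r+2k_t=\frac{2\,db/dr}{a_0^2r^2}. \tag{5}
$$

Let $D_rF=F''$, $D_tF=r'F'/r$ and $\Delta=D_r+2D_t$. The index $i$ stands for the radial or tangential direction. For an admissible shape, $k_i$, $K$, $K'$ and $D_iK$ tend to zero as $|l|\to\infty$. They are also $O(a_0^{-2})$, uniformly in $l$, as $a_0\to\infty$.

With $H=\dot a/a$, the Ricci scalar is

$$
R=R_0+K/a^2,\qquad R_0=6\dot H+12H^2. \tag{6}
$$

In the comoving orthonormal frame,

$$
R_{00}=-3(\dot H+H^2),\qquad R_{ii}=\dot H+3H^2+k_i/a^2,\qquad R_{01}=0,
$$

$$
\nabla_0\nabla_0F=\ddot F,\qquad \nabla_i\nabla_iF=D_iF/a^2-H\dot F,\qquad \nabla_0\nabla_1F=\partial_t(F'/a).
$$

Define $\varepsilon=E_{00}$, $N_i=E_{00}+E_{ii}$, $J=E_{01}$ and $\Sigma=N_r+2N_t-2\varepsilon$, and put $Z=\dot F+HF$. Then

$$
\begin{aligned}
\varepsilon&=3HZ-\tfrac12FR_0+\tfrac12\alpha R^m-\Delta F/a^2,\\
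N_i&=F(k_i/a^2-2\dot H)-\ddot F+H\dot F-D_iF/a^2,\\
\Sigma&=-3\dot Z-\tfrac12FR_0+(m-1)\alpha R^m+\Delta F/a^2,\\
J&=-\partial_t(F'/a).
\end{aligned} \tag{7}
$$

**The energy flux.** The term $J$ is absent from the mixed field equation in [15], but it must be kept. It vanishes only if $R^{m-2}K'/a^3$ is independent of $t$. Suppose that $a$ is not constant and that $K'\neq0$ on some interval. For $m=2$ the condition fails at once. For $m\ne2$ it gives $R=g(l)a^{3/(m-2)}$, and differentiating (6) in $l$ forces $m=1/2$. Hence an evolving wormhole with a comoving fluid must have $K\equiv0$, that is, $b=r_0$.

We therefore let the fluid move radially, with rapidity $\theta$. A tilde denotes components in its rest frame. The boost gives

$$
N_r=\tilde N_r+2d,\qquad N_t=\tilde N_t+d,\qquad \Sigma=\tilde\Sigma+2d,\qquad d=\tilde N_r\sinh^2\theta. \tag{8}
$$

It also gives $|J|=|\tilde N_r\sinh\theta\cosh\theta|$, so $|d|\le|J|$. Conversely, wherever $|N_r|>2|J|$, a smooth boost with $|\tanh2\theta|=2|J/N_r|$ diagonalizes $E_{\mu\nu}$. In the rest frame, (3) is equivalent to

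$$
\kappa n_i=\tilde N_i,\qquad (8\pi+2\beta)s=\tilde\Sigma,\qquad\text{where } n_i=\rho+p_i. \tag{9}
$$

**The background.** A subscript $0$ on $F,Z,\varepsilon,N,\Sigma$ denotes the value in the flat FLRW metric with the same $a(t)$. Wherever $R_0>0$, these are the limits as $|l|\to\infty$, and

$$
\begin{gathered}
\varepsilon_0=3HZ_0-\tfrac12(m-1)\alpha R_0^m,\qquad \Sigma_0=-3\dot Z_0+\tfrac12(m-2)\alpha R_0^m,\\
3N_0=\Sigma_0+2\varepsilon_0,\qquad \dot\varepsilon_0=-3HN_0.
\end{gathered} \tag{10}
$$

We use the conformal time $d\eta=dt/a$, the null affine parameter $d\lambda=a\,dt$, and $x=\ln a$. Subscripts $\eta,\lambda,x$ denote derivatives. Set

$$
V=a^3,\qquad Y=aF_0,\qquad X=a^2R_0,\qquad P=\dot a^2,\qquad \gamma=\frac1{m-1}.
$$

Direct differentiation gives

$$
H=a_\lambda,\quad Z_0=Y_\lambda,\quad V_{\lambda\lambda}=\tfrac12aR_0,\quad \frac{d(a^4H^2)}{da}=\frac{a^3R_0}{3},\quad X=3P_x+6P. \tag{11}
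$$

In conformal time, with $a^2\dot H=X/6-2P$, Eq. (7) becomes

$$
\begin{aligned}
a^2N_i&=(k_i-2a^2\dot H)F-F_{\eta\eta}+2\dot aF_\eta-D_iF,\\
a^2\Sigma&=-3F_{\eta\eta}+\left[\tfrac{m-1}{m}(X+K)-\tfrac12X-3a^2\dot H\right]F+\Delta F,\\
a^2J&=\dot aF'-F'_\eta.
\end{aligned} \tag{12}
$$

**Completeness and horizons.** Along a geodesic with spatial velocity $v$, the quantity $a^4h(v,v)$ is conserved. If $a$ is defined for all real $t$ and bounded away from zero, all velocity components therefore stay bounded, and the spacetime is geodesically complete. The same argument on a future half-line gives future causal completeness. Conversely, completeness requires both $t$ and $\lambda$ to range over $\mathbb R$.

If $\eta\to\infty$ in the future, there is no future event horizon. Any comoving observer can then signal to any other, on either side of the throat.

## IV. Energy Conditions

The null, weak, strong and dominant energy conditions are:

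- NEC: $n_r\ge0$ and $n_t\ge0$;
- WEC: the NEC and $\rho\ge0$;
- SEC: the NEC and $s\ge0$;
- DEC: $\rho\ge|p_r|$ and $\rho\ge|p_t|$.

We have $2\rho=n_r+2n_t-s$, $\rho-p_r=2n_t-s$ and $\rho-p_t=n_r+n_t-s$. All four conditions therefore hold exactly when

$$
n_r\ge0,\qquad n_t\ge0,\qquad 0\le s\le\min(2n_t,\;n_r+n_t). \tag{13}
$$

A *non-exotic wormhole* will mean a solution (4) of (3), with an admissible shape function, for which $R>0$ and (13) hold at every point. Let $m_*=(1+\sqrt3)/2$, the positive root of $2m^2-2m-1$.

**Theorem 1.** *Let $\alpha>0$, $m>1$ and $\beta\in\mathbb R$.*

*(i) A geodesically complete non-exotic wormhole exists if and only if $\beta<-8\pi$ and $m\le2$.*

*(ii) Let $\beta<-8\pi$. If $m_*<m\le2$, one function $a(t)$, depending only on $m$, gives such a wormhole for every admissible shape function once $a_0$ is large enough. If $1<m<m_*$, the shape $b=r_0$ occurs and no other does.*

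*(iii) Every geodesically complete non-exotic wormhole has $a\to\infty$ as $t\to\pm\infty$. In particular, none is emergent.*

*The solutions constructed for (i) and (ii) satisfy (13) strictly, have bounded curvature in the comoving frame, and have no future event horizon.*

**Theorem 2.** *Let $\alpha>0$, $1<m\le2$ and $\beta>-8\pi$. There is a non-exotic wormhole with $b=r_0$ that starts at a big bang and is future causally complete. It has $G_{\rm eff}>0$, a comoving fluid, and $\nabla^\mu T_{\mu\nu}=0$.*

Below, $c$ and $C$ are positive constants that may change from line to line. The symbol $\asymp$ means that the ratio of the two sides lies between two such constants. We write

$$
\delta=\frac{2-m}{2m},\qquad q=\frac{8\pi+\beta}{8\pi+2\beta}.
$$

Note that $0<q<1/2$ when $\beta<-8\pi$.

**Lemma.** *Let $\beta<-8\pi$. Suppose that $R>0$, $R_0>0$, $\varepsilon_0\le0$, $\Sigma_0<0$, and*

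$$
|N_i-N_0|\le\frac{|N_0|}{20},\qquad |\Sigma-\Sigma_0|\le\frac{|\Sigma_0|}{60},\qquad |J|\le\frac{|\Sigma_0|}{60}. \tag{14}
$$

*Then a fluid of the form (2) solves (3) and satisfies (13) strictly.*

*Proof.* By (10), $N_0\le\Sigma_0/3<0$. Put $e=|N_0|/20$, so that $|\Sigma_0|\le60e$. Then $N_i\le-19e$ and $|J|\le e$, so the rest frame exists and (9) defines the fluid. By (8),

$$
\tilde N_r\le-17e,\qquad \tilde N_t\le-18e,\qquad -63e\le\tilde\Sigma<0.
$$

Hence $|\kappa|n_r\ge17e$, $|\kappa|n_t\ge18e$ and $0<|\kappa|s=q|\tilde\Sigma|<32e$. These give (13) strictly. ∎

### A. Bouncing scale factors for $1<m<2$

Let $\beta<-8\pi$. We prescribe $R_0$ as a function of $a\ge1$ and define $\zeta=-(\ln Y)_x$. Three choices are needed:

| Case | Range | Shape | $R_0(a)$ | $\zeta$ |
|---|---|---|---|---|
| (a) | $1<m<2$ | $b=r_0$ | $6\,(e^{-\delta a}/a)^{\gamma}$ | $\delta a$ |
| (b) | $\frac32\le m<2$ | any | $\dfrac6{a^2}\left(\dfrac{\delta a}{1+\delta a}\right)^{2-\gamma}$ | $\dfrac{(2m-3)\,\delta a}{1+\delta a}$ |
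| (c) | $m_*<m<\frac32$ | any | $6/a^2$ | $2m-3$ |

By (6), the scale factor is the solution of

$$
\frac{d^2(a^2)}{dt^2}=\frac{X(a)}3,\qquad a(0)=1,\quad\dot a(0)=0. \tag{15}
$$

In each case $X$ is positive and bounded. Thus $a$ is even, exists for all $t$, satisfies $a\ge1$, and tends to infinity. The spacetime is therefore complete. By (11),

$$
a^2P=a^4H^2=\frac13\int_1^a z^3R_0(z)\,dz. \tag{16}
$$

So $P\le\sup X/6$. It follows that the curvature is bounded and that $\eta=\int dx/\dot a$ ranges over all of $\mathbb R$.

Substituting $Z_0=-\zeta HF_0$ in (10) gives

$$
\begin{aligned}
-\frac{a^2\varepsilon_0}{F_0}&=3\zeta P+\frac{m-1}{2m}X,\\
S\equiv-\frac{a^2\Sigma_0}{3F_0}&=P(\zeta^2+3\zeta-\zeta_x)+\frac X6(2\delta-\zeta).
\end{aligned} \tag{17}
$$

We first show that $\varepsilon_0<0$ and $\inf S>0$.

In cases (a) and (b), $0\le\zeta\le\delta a$ and $\zeta_x\le\zeta$. In particular $\varepsilon_0<0$. Also $R_0$ decreases with $a$, so (16) gives $2P\ge(X/6)(1-a^{-4})$. Therefore

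$$
S\ge P\zeta^2+\zeta\left(2P-\frac X6\right)+\frac{\delta X}3\ge P\zeta^2+\frac{\delta X}6.
$$

In case (b), $X$ has a positive lower bound. In case (a), $X$ is positive near $a=1$, while $P\zeta^2=\delta^2a^4H^2$ is positive and increasing for $a>1$. So $\inf S>0$ in both cases.

In case (c), $a=\sqrt{1+t^2}$, $X=6$, $0\le P<1$ and $-1<\zeta<0$. Both expressions in (17) are then bounded below by their values at $P=1$:

$$
-\frac{a^2\varepsilon_0}{F_0}\ge\frac{3(2m^2-2m-1)}m>0,\qquad S\ge\frac{2(m-1)(2m^2-2m-1)}m>0.
$$

Thus in all three cases

$$
|N_0|\ge|\Sigma_0|/3\ge cF_0/a^2, \tag{18}
$$

with $c$ independent of $a_0$.

It remains to estimate the contribution of the throat. In case (a), $K=0$, so $J=0$, $\Sigma=\Sigma_0$ and $N_i-N_0=F_0k_i/a^2$.

In cases (b) and (c), write $F=F_0B$ with $B=(1+K/X)^{m-1}$. The quantities $X$, $1/X$, $X_x$, $X_{xx}$, $\zeta$, $\zeta_x$, $\dot a$ and $(\dot a)_\eta=X/6-P$ are all bounded. Hence $R=(X+K)/a^2>0$ for large $a_0$. Moreover $B-1$, $B_\eta$, $B_{\eta\eta}$, $B'$, $B'_\eta$ and $D_iB$ are uniformly $O(a_0^{-2})$. The ratios $F_{0,\eta}/F_0=-(1+\zeta)\dot a$ and $F_{0,\eta\eta}/F_0$ are bounded as well.

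By (12), in every case $N_i-N_0$, $\Sigma-\Sigma_0$ and $J$ are $O(a_0^{-2})F_0/a^2$, uniformly on the spacetime. With (18), this gives (14) for large $a_0$, and the Lemma applies.

### B. A bouncing scale factor for $m=2$

Again let $\beta<-8\pi$, and let the shape function be any admissible one. Define the scale factor parametrically, for $0<\xi<\infty$, by

$$
\lambda=\frac1{\xi^2}-\xi,\qquad a^3=V=\frac4{3\xi^3}+\frac1{\xi^2}+2-\ln\xi-\xi+\frac{\xi^3}6. \tag{19}
$$

Since $\ln\xi\le\xi-1$, we have $V>\xi^3/6-2\xi+3\ge1/3$. Differentiation gives

$$
V_\lambda=\frac2\xi+1-\frac{\xi^2}2,\qquad V_{\lambda\lambda}=\xi,\qquad V_{\lambda\lambda\lambda}=-\frac{\xi^3}{2+\xi^3},\qquad V_{\lambda\lambda\lambda\lambda}=\frac{6\xi^5}{(2+\xi^3)^3}.
$$

For $m=2$, Eq. (11) gives $R_0=2\xi/a$ and $Y=4\alpha V_{\lambda\lambda}$. Then (10) becomes

$$
\begin{aligned}
\varepsilon_0&=\frac{\alpha(4V_\lambda V_{\lambda\lambda\lambda}-2V_{\lambda\lambda}^2)}{a^2}=-\frac{4\alpha\,\xi^2(3+\xi)}{a^2(2+\xi^3)}<0,\\
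\Sigma_0&=-12\alpha aV_{\lambda\lambda\lambda\lambda}=-\frac{72\alpha\,a\,\xi^5}{(2+\xi^3)^3}<0.
\end{aligned} \tag{20}
$$

Inserting $F=2\alpha(R_0+K/a^2)$ in (7) gives, exactly,

$$
\begin{aligned}
N_i-N_0&=\alpha\left[\frac{2R_0k_i-12H^2K}{a^2}+\frac{2(Kk_i-D_iK)}{a^4}\right],\\
\Sigma-\Sigma_0&=\alpha\left[\frac{12\dot HK}{a^2}+\frac{K^2+2\Delta K}{a^4}\right],\qquad J=\frac{6\alpha HK'}{a^3}.
\end{aligned} \tag{21}
$$

We compare (20) and (21) at the two ends of time.

- **Future ($\xi\to0$).** Here $a\asymp1/\xi\asymp\lambda^{1/2}$ and $|\Sigma_0|\asymp a^{-4}$, so $|N_0|\ge ca^{-4}$. Each of $R_0$, $H^2$ and $\dot H$ is $O(a^{-2})$. All three quantities in (21) are therefore $O(a_0^{-2}a^{-4})$.
- **Past ($\xi\to\infty$).** Here $a\asymp\xi\asymp|\lambda|$, $|\Sigma_0|\asymp a^{-3}$ and $|N_0|\ge\frac23|\varepsilon_0|\asymp a^{-2}$. Both $H$ and $R_0$ are bounded. In $9a^4\dot H=3VV_{\lambda\lambda}-2V_\lambda^2$ the terms $\xi^4/2$ cancel, leaving $\dot H=O(a^{-2})$. Hence $N_i-N_0=O(a_0^{-2}a^{-2})$, while $\Sigma-\Sigma_0$ and $J$ are $O(a_0^{-2}a^{-3})$.

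On compact ranges of $\xi$, $|\Sigma_0|$ has a positive minimum. Also $X=2\xi a$ has a positive lower bound. So for large $a_0$ we have $R>0$ and (14) everywhere, and the Lemma applies.

The same asymptotics show that $t=\int d\lambda/a$ ranges over $\mathbb R$, that the curvature is bounded, and that $\eta=\int d\lambda/a^2$ diverges in the future. This completes the existence statements of Theorem 1.

### C. Big-bang scale factors for $\beta>-8\pi$

We now prove Theorem 2. Take $b=r_0$, so that $R=R_0$, $J=0$, $\varepsilon=\varepsilon_0$ and $\Sigma=\Sigma_0$. We impose $\Sigma_0=0$. With $y=aR^{m-1}$, Eqs. (10) and (11) become

$$
V_{\lambda\lambda}=\tfrac12V^{(1-\gamma)/3}y^\gamma,\qquad y_{\lambda\lambda}=-\tfrac\delta3V^{-(2+\gamma)/3}y^{1+\gamma}, \tag{22}
$$

where $\gamma\ge1$ and $\delta\ge0$. We choose $V=y=0$ and $V_\lambda=y_\lambda=1$ at $\lambda=0$.

Put $(V,y)=\lambda\mathbf w$. The right sides of (22) then equal $\lambda^{(1+2\gamma)/3}\Psi(\mathbf w)$, with $\Psi$ smooth near $(1,1)$. The initial value problem becomes

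$$
\mathbf w(\lambda)=(1,1)+\int_0^\lambda(1-z/\lambda)\,z^{(1+2\gamma)/3}\,\Psi(\mathbf w(z))\,dz.
$$

On a short interval this is a contraction, so a local solution exists.

By (10), $\Sigma_0=0$ makes $a^2\varepsilon_0$ constant. Its value follows from the limit $\lambda\to0$, where $R\to0$:

$$
a^2\varepsilon_0/\alpha=mV_\lambda y_\lambda-\tfrac12(m-1)a^2R^m=m. \tag{23}
$$

Equations (22) and (23) give $V_\lambda\ge1$ and $0<y_\lambda\le1$. So $V\ge\lambda$, and $y$ is increasing with $y\le\lambda$. The right sides of (22) stay bounded on bounded intervals, and the solution extends to all $\lambda>0$.

Next we show that $R$ is bounded. Let $M(\lambda)$ be its supremum on $(0,\lambda]$. Equation (23) gives $(m-1)R^m<6mH$. Integrating (11) gives $H^2\le\frac19a^{-4}+\frac1{12}M$. For $\lambda\ge1$ it follows that

$$
M\le\max\{M(1),\;C(1+M)^{1/(2m)}\}.
$$

So $M$ is bounded, and so is $H$ for $\lambda\ge1$. Then $a\le C\lambda$ there, $t=\int d\lambda/a$ diverges, and the spacetime is future causally complete.

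Now set $T_{\mu\nu}=E_{\mu\nu}/\kappa$. This tensor is conserved and has $s=0$, so it solves (3). Explicitly,

$$
\rho=\frac{m\alpha}{\kappa a^2},\qquad p_r=-\rho\left(\frac13+\frac{r_0R^{m-1}}{a_0^2r^3}\right),\qquad p_t=-\rho\left(\frac13-\frac{r_0R^{m-1}}{2a_0^2r^3}\right). \tag{24}
$$

By (13), all four conditions hold everywhere if and only if $a_0^2r_0^2\ge\frac32\sup R^{m-1}$. This proves Theorem 2. ∎

For $m=2$ the solution is elementary:

$$
ds^2=-\frac{d\lambda^2}{a^2}+a_0^2a^2\left[\frac{dr^2}{1-r_0/r}+r^2d\Omega^2\right],\qquad a^3=\lambda+\frac{\lambda^3}{12},\qquad R=\frac\lambda a. \tag{25}
$$

It runs from $a\propto t^{1/2}$ to de Sitter expansion. It is non-exotic exactly when $a_0^2r_0^2\ge\frac32\,12^{1/3}$.

### D. Necessary conditions and the emergent scenario

It remains to prove the restrictions in Theorem 1. Consider any geodesically complete non-exotic wormhole.

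**Step 1: $\beta<-8\pi$.** This is a focusing argument of the kind used for weighted Ricci curvature [17]; see [6] for the static case. Let $A=a_0ar$ be the areal radius. Along a radial null geodesic with tangent $k^\mu=dx^\mu/d\lambda$, one has $R_{\mu\nu}k^\mu k^\nu=-(2/A)\,d^2A/d\lambda^2$. For $U=(FA^2)^{1/3}$, Eq. (3) then gives

$$
\frac1U\frac{d^2U}{d\lambda^2}=-\frac{\kappa\,T_{\mu\nu}k^\mu k^\nu}{3F}-\frac29\left(\frac d{d\lambda}\ln\frac FA\right)^2. \tag{26}
$$

If $\kappa\ge0$, the NEC makes $U$ a positive concave function on $\mathbb R$, so $U$ is constant. By (26), $F/A$ is constant too, and hence so is $A$. This holds along both families of radial rays, which is impossible because $r(l)$ is not constant. Thus $\beta<-8\pi$.

Equations (8) and (9) now give $d\le0$, and therefore

$$
N_t\le0,\qquad\Sigma\le0. \tag{27}
$$

Letting $|l|\to\infty$ in (6) shows that $R_0\ge0$, so $V$ is convex in $\lambda$. At times when $R_0>0$, both $J$ and $d$ vanish in this limit. The WEC then gives $N_0\le0$ and $-3N_0+q\Sigma_0\ge0$. If also $H>0$, then (10) gives

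$$
(\varepsilon_0)_x=-3N_0\ge\max(0,\;2q\varepsilon_0). \tag{28}
$$

**Step 2: a tangential inequality.** Suppose $K\ge0$ everywhere. Then $b$ is nondecreasing, so $k_t>0$ by (5). Since $K\to0$ at infinity, $K$ attains its maximum at some $l_*$, where $F'=0$. For $\psi=F(t,l_*)/a$, Eqs. (12) and (27) give

$$
\psi_{\eta\eta}\ge\left[k_t(l_*)-\tfrac12X+6P\right]\psi. \tag{29}
$$

It follows that $a$ is not constant on any time interval. On such an interval $R>0$ would force $K>0$, and (29) would read $0\ge k_t\psi>0$.

By convexity, after reversing time if necessary, $a\to\infty$ in the future. The set $I$ on which $H>0$ is then a future half-line or all of $\mathbb R$.

**Step 3: a monotone quantity.** We claim that $\varepsilon_0\le0$ at every time in $I$ at which $R_0>0$.

Suppose instead that $\varepsilon_0>0$ at such a time. By (28), $\varepsilon_0$ stays positive as long as $R_0>0$. Then $Z_0>0$ by (10), so $Y$ increases and $R_0$ can never reach zero. Thus $\varepsilon_0\ge ca^{2q}$ at all later times.

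Put $Q=a^4H^2$, which increases with $a$. From $3H^2\,dY/da>\varepsilon_0$ and (11),

$$
\frac{dY}{da}\ge\frac{ca^{4+2q}}Q,\qquad \frac{dQ}{da}=c\,a^{3-\gamma}Y^\gamma.
$$

For large $a$, integrate the first relation over $[a/4,a/2]$ and the second over $[a/2,a]$. This gives

$$
Y(a/2)\ge\frac{ca^{5+2q}}{Q(a)},\qquad Q(a)\ge ca^{4-\gamma}\,Y(a/2)^\gamma.
$$

Combining these and using $\gamma/(1+\gamma)=1/m$ gives $H^2\ge ca^{2q/m}$. Then $\int^\infty da/(aH)$ converges, contradicting completeness. The claim follows.

Since $Y=m\alpha\,a^{3-2m}X^{m-1}$, Eqs. (10) and (11) give, where $X>0$,

$$
\frac{a^2\varepsilon_0}{F_0}=3(m-1)P\,(\ln\Xi)_x,\qquad \Xi=a^\nu XP^{-1/(2m)},\qquad \nu=\frac{1+2m-2m^2}{m(m-1)}. \tag{30}
$$

So $\Xi_x\le0$ where $\Xi>0$. At a zero, the smooth nonnegative function $\Xi$ has $\Xi_x=0$. Hence $\Xi$ is nonincreasing on $I$.

**Step 4: the wormhole bounces.** Suppose that $a$ does not tend to infinity in the past. Then convexity and Step 2 give $I=\mathbb R$. The function $W=V-\inf V$ is positive, and $W,W_\lambda\to0$ as $\lambda\to-\infty$.

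As $V$ cannot be affine, $\Xi>0$ at some $\lambda_1$. By (11), $\Xi$ is a constant multiple of $a^{\gamma-1}V_{\lambda\lambda}V_\lambda^{-1/m}$. Put $\sigma=(1-\gamma)/3$ and $\sigma_+=\max(\sigma,0)$. For $\lambda\le\lambda_1$, monotonicity of $\Xi$ gives

$$
W_{\lambda\lambda}\ge cV^\sigma W_\lambda^{1/m}\ge cW^{\sigma_+}W_\lambda^{1/m}.
$$

Multiply by $W_\lambda^{1-1/m}$ and integrate from $-\infty$. The result is

$$
W_\lambda\ge cW^\tau,\qquad \tau=\frac{1+\sigma_+}{2-1/m}.
$$

Here $\tau<1$, because $\sigma_+=0$ for $m\le2$ and $\sigma_+<1/3$ for $m>2$. So $(W^{1-\tau})_\lambda\ge c$ on $(-\infty,\lambda_1]$, which is impossible for a positive function. This proves (iii).

**Step 5: $m\le2$.** Suppose $m>2$, so that $0<\gamma<1$ and $0<\sigma<1/3$. Then

$$
\Delta F\ge m(m-1)\alpha R^{m-2}\Delta K/a^2,
$$

and the right side tends to zero as $|l|\to\infty$, locally uniformly in time. Use $\dot Z=a\,(aF)_{\lambda\lambda}$ and pass to this limit in $\Sigma\le0$. Together with (11), this gives

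$$
Y_{\lambda\lambda}\ge\frac{(m-2)\alpha R_0^m}{6a}=\frac{c\,Y^{1+\gamma}}{a^{2+\gamma}},\qquad V_{\lambda\lambda}=cV^\sigma Y^\gamma. \tag{31}
$$

The inequality holds in the sense of distributions, so possible zeros of $R_0$ cause no difficulty.

Thus $Y$ is convex. It is not constant, since (31) would then force $Y=0$ and make $V$ affine. After reversing time if necessary, $Y$ is increasing and $Y\ge c\lambda$ for large $\lambda$. By Step 4, $V$ is increasing there too.

Integrating the second relation of (31) twice gives $V\le C\lambda^2V^\sigma Y^\gamma$. For a lower bound, multiply that relation by $V_\lambda$ and integrate from $\lambda/2$. On $[\lambda/2,\lambda]$ this yields

$$
V_\lambda^2\ge c\,Y(\lambda/2)^\gamma\,[V-V(\lambda/2)]^{1+\sigma}.
$$

Integrate once more and use $V^{1-\sigma}=a^{2+\gamma}$. The two bounds are then

$$
c\lambda^2Y(\lambda/2)^\gamma\le a(\lambda)^{2+\gamma}\le C\lambda^2Y(\lambda)^\gamma. \tag{32}
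$$

The upper bound and (31) give $Y_{\lambda\lambda}\ge cY/\lambda^2$. Starting from $Y\ge c\lambda$, repeated integration shows that $Y\ge c_n\lambda(\ln\lambda)^n$ for every $n$ and large $\lambda$. The lower bound in (32) now gives

$$
a\ge c\lambda(\ln\lambda)^{n\gamma/(2+\gamma)}.
$$

For $n\gamma>2+\gamma$, the proper time $\int^\infty d\lambda/a$ is finite, contradicting completeness. This completes (i).

**Step 6: only $b=r_0$ occurs for $m<m_*$.** In this range $\nu>0$. At late times, Step 3 and (11) give

$$
3P_x+6P=X\le Ca^{-\nu}P^{1/(2m)}.
$$

Since $1/(2m)<1$, $P$ is bounded. It follows that $X\to0$, and then that $P\to0$. Because $a^2R=X+K>0$ at all times, $K\ge0$ everywhere, so Step 2 applies.

Suppose $K(l_*)>0$. As $(\ln a)_\eta=\sqrt P\to0$ and $a\to\infty$, we have $\eta\to\infty$ and $\ln a=o(\eta)$. Thus

$$
\psi=m\alpha\,a^{1-2m}\,[X+K(l_*)]^{m-1}
$$

tends to zero, with $\ln\psi=o(\eta)$.

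On the other hand, (29) gives $\psi_{\eta\eta}\ge\omega^2\psi$ for some $\omega>0$ and all $\eta$ beyond some $\eta_0$. The function $\psi-\psi(\eta_0)e^{-\omega(\eta-\eta_0)}$ vanishes at $\eta_0$ and at infinity, and it cannot have a positive maximum. So $\psi$ decays exponentially, contradicting $\ln\psi=o(\eta)$.

Therefore $K\equiv0$ and $b=r_0$. This completes the proof of Theorem 1. ∎

## V. Results and Discussions

For $\alpha>0$ and $R>0$, the geodesically complete wormholes (4) that obey all four energy conditions are as follows.

| Parameters | Complete non-exotic wormholes |
|---|---|
| $\beta<-8\pi$, $m_*<m\le2$ | exist for every admissible shape function |
| $\beta<-8\pi$, $m=m_*$ | exist for $b=r_0$; other shapes are not classified here |
| $\beta<-8\pi$, $1<m<m_*$ | exist for $b=r_0$ only |
| $\beta<-8\pi$, $m>2$ | none |
| $\beta\ge-8\pi$, $m>1$ | none |

The nonexistence proofs use only the WEC and the SEC. The threshold $m_*$ also has a cosmological meaning. It is the value at which the known vacuum solution $a\propto t^{(m-1)(2m-1)/(2-m)}$ of $R^m$ gravity [18] begins to accelerate.

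Both couplings studied in [15] are covered. For $m=2$ and $\beta=-32$, the scale factor (19) turns both shape functions of that paper, and every other admissible one, into singularity-free solutions of the full field equations, including the flux equation. For $m=2$ and $\beta=50$, the metric (25) satisfies all the conditions throughout its history, and Theorem 1 shows that some incompleteness is unavoidable there. The emergent scenario proposed in [15] is incompatible with the energy conditions when $R>0$, for every $\beta$, every $m>1$ and every admissible shape. Theorem 2 includes $\beta=0$, so the term $\beta T$ is not needed for the energy conditions alone. It is needed to combine them with completeness.

For $m<2$ our complete solutions have infinite conformal time in both directions, so radial light rays pass from one asymptotic end to the other. For $m=2$ the conformal time is infinite to the future, which still lets any two comoving observers communicate. The solution (25) has a de Sitter horizon, so signals cross its throat only from a bounded comoving region. It is a cosmological wormhole in the sense of [9].

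These results have limits. Like the static solutions of [3], the complete solutions have $G_{\rm eff}<0$, and Step 1 shows that this cannot be avoided in the present class. The matter is reconstructed from the geometry, and we make no claim about stability. Nonzero redshift functions, and integer $m$ with $R$ vanishing or negative somewhere, lie outside the classification.
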